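\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{{\bf Remark}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\var}{\mathrm{var}}

\begin{document}

\title[Inflation of maps and Euclidean buildings]{Inflation of maps and the Izeki--Nayatani invariant of Euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Izeki--Nayatani invariant $\delta$ of Euclidean buildings through the duality between short maps into $l^2$ and first eigenvalues.
We compute $\delta$ exactly for buildings of type $\tilde A_2$ and order at least $4096$.
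Its supremum over all buildings of this type is $5/9$, which exceeds the threshold $1/2$ in fixed-point theorems.
We also prove that $1-\delta$ is comparable to $r^{-2}$ for buildings of dimension $r$.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we determine how large the Izeki--Nayatani invariant of a Euclidean building can be.
We regard the invariant as the value of an inflation problem for maps into the Hilbert space $l^2$, and we analyse the eigenvalue problem dual to it.
All buildings are simplicial, thick and locally finite, and Euclidean buildings are irreducible.

Wang \cite{Wang} and Gromov \cite{Gromov} showed that fixed points of group actions on a $\mathrm{CAT}(0)$ space $Y$ can be obtained from a nonlinear spectral gap $\lambda_1(G,Y)$ of finite graphs $G$.
To estimate this gap, Izeki--Nayatani \cite{IN} introduced an invariant $\delta(Y)\in[0,1]$ with the property
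\begin{equation}\label{wang}
\lambda_1(G,Y)\geq (1-\delta(Y))\,\lambda_1(G,\R).
\end{equation}
Izeki--Kondo--Nayatani then proved that random groups have the fixed-point property for the spaces with $\delta\leq c$.
Here $c$ is any fixed constant less than $1/2$ in \.Zuk's model \cite{IKN1}, and any fixed constant less than $1$ in Gromov's graph model \cite{IKN2}.
The invariant vanishes for Hilbert spaces, Hadamard manifolds and trees, while Kondo \cite{Kondo} constructed spaces with $\delta=1$ from expanders.

Euclidean buildings are the main examples to which one wishes to apply these theorems; see also Pansu's survey \cite{Pansu}.
For the building $X$ of $\mathrm{PGL}(3,\Q_p)$, the bounds of \cite{IN,IKN2} are
\begin{equation}\label{old}
\frac{(\sqrt p-1)^2}{2(p-\sqrt p+1)}\leq\delta(X)\leq\frac34 ,
\end{equation}
together with $\delta(X)\leq 0.4122\ldots$ for $p=2$.
The lower bound is less than $1/2$ for every $p$.
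For $\mathrm{PGL}(n,\Q_p)$, it is shown in \cite{IKN2} that $\delta$ is at most a constant less than $1$ depending only on $n$.
Two questions arise, and as far as we know both have remained open.
What is the value of $\delta$ in type $\tilde A_2$, and is it always less than $1/2$?
Is $\delta$ bounded away from $1$ over all Euclidean buildings?

Concerning the first question, we prove that a building $X$ of type $\tilde A_2$ and order $q$ satisfies
\begin{equation}\label{new}
1-\left(\frac{\pi}{3\arccos\frac{\sqrt q}{q+1}}\right)^2\leq\delta(X)\leq\frac59,
\end{equation}
and that the first inequality is an {\em equality} when $q\geq4096$ (Theorems \ref{thm-sup} and \ref{thm-exact}).
Hence the lower bound in \eqref{old} is never the true value, and $\delta>1/2$ for $\mathrm{PGL}(3,\Q_p)$ as soon as $p\geq127$.
The constant $5/9$ is optimal, and the optimal constants in types $\tilde C_2$ and $\tilde G_2$ are $3/4$ and $8/9$.
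We do not determine the exact value for $q<4096$.

The answer to the second question is negative, and we find the precise order of decay.
There is an absolute constant $C$ such that every Euclidean building $X$ of dimension $r$ satisfies
$$
\frac1{32r^2}\leq1-\delta(X)\leq\frac C{r^2}
$$
(Theorem \ref{thm-rank}).
The upper bound uses the expanders of Kassabov \cite{Kassabov}.

Our method comes from Nayatani's work on inflated maps \cite{Nayatani}, which has its origin in the graph problems of G\"oring--Helmberg--Wappler \cite{GHW} (see also \cite{GKKN}).
He maximizes the variance of a short map from a manifold into $l^2$.
The Lagrange multiplier for shortness is a metric on the cotangent bundle, the dual problem is to maximize a first eigenvalue over such metrics, and an isometric immersion by first eigenfunctions is optimal.
We carry this over to the link of a vertex in a building.
The last principle identifies the number on the left of \eqref{new}.
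The dual problem gives the matching upper bound, because its variable is a quadratic form with at most one negative direction, and such a form can be localized.

\medskip
The plan is as follows.
Section 1 recalls the invariant and the spectrum of a metric graph.
Section 2 sets up the inflation problem on a link and its dual.
Section 3 contains two families of examples, which supply all our lower bounds for $\delta$.
Section 4 treats buildings of dimension two, and Section 5 treats arbitrary dimension.

\medskip\noindent
{\bf Convention.}\quad
Measures denoted by $\mu$ or $m$ are probability measures with finite support.
A map is {\em short} if it is $1$-Lipschitz.
An integral over a metric graph is taken with respect to length unless a measure is indicated.

\section{Preliminaries}

\subsection{The Izeki--Nayatani invariant}

Let $Y$ be a complete $\mathrm{CAT}(0)$ space; we refer to \cite{BH} for the basic facts.
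The {\em barycenter} $\bar\mu$ of a measure $\mu$ on $Y$ is the unique minimizer of $x\mapsto\int d(x,y)^2\,d\mu(y)$.

\begin{Definition}[\cite{IN}]
A {\em realization} of $\mu$ is a short map $\varphi\colon\operatorname{supp}\mu\to l^2$ with $\|\varphi(y)\|=d(\bar\mu,y)$ for all $y$.
If $\mu$ is not a Dirac mass, put
$$
\delta(\mu)=\inf_\varphi\frac{\|\int\varphi\,d\mu\|^2}{\int\|\varphi\|^2\,d\mu},
$$
where $\varphi$ runs over the realizations. Put $\delta(Y)=\sup_\mu\delta(\mu)$.
\end{Definition}

Writing $\var(\varphi)=\int\|\varphi\|^2d\mu-\|\int\varphi\,d\mu\|^2$, we have
\begin{equation}\label{delta-var}
1-\delta(\mu)=\sup_\varphi\ \var(\varphi)\Bigm/\int d(\bar\mu,y)^2\,d\mu(y).
\end{equation}
So $\delta(\mu)$ measures how far a realization can be inflated.

Let $C(\Sigma)$ be the Euclidean cone over a $\mathrm{CAT}(1)$ space $\Sigma$, with apex $o$.
Write $|y|=d(o,y)$ and $\langle x,y\rangle=|x||y|\cos\angle(x,y)$, where $\angle=\min\{d_\Sigma,\pi\}$.
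Since $d(x,y)^2=|x|^2+|y|^2-2\langle x,y\rangle$, we have $\bar\mu=o$ if and only if
\begin{equation}\label{centered}
\int\langle x,y\rangle\,d\mu(y)\leq0\quad\text{for all }x\in C(\Sigma).
\end{equation}
Let $\delta_o(\Sigma)$ be the supremum of $\delta(\mu)$ over the measures on $C(\Sigma)$ with barycenter $o$.
The following reduction is essentially in \cite{IN}.

\begin{Lemma}\label{local}
For a Euclidean building $X$, we have $\delta(X)=\sup_\Sigma\delta_o(\Sigma)$, where $\Sigma$ runs over the links of the simplices of positive codimension.
If $\Sigma$ is a finite set, then $\delta_o(\Sigma)=0$.
\end{Lemma}

\begin{proof}
The tangent cone at a point $b\in X$ is $\R^j\times C(\Sigma)$, where $\Sigma$ is the link of the open simplex containing $b$.
The logarithm map from $X$ to this cone is short and preserves the distance from $b$.
By the first variation formula, it sends a measure with barycenter $b$ to one with barycenter at the apex.
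A realization of the projection of that measure to $C(\Sigma)$, together with the identity of $\R^j$, therefore gives a realization of the original measure.
This proves one inequality.
For the other, note that $\delta(\mu)$ is invariant under scaling and that a small ball about $b$ is convex and isometric to a ball about the apex.

If $\Sigma$ is a finite set, let $t_i$ be the integral of $|y|$ over the $i$-th ray.
By \eqref{centered}, $t_i\leq\sum_{j\neq i}t_j$ for all $i$.
Hence there are unit vectors $\xi_i$ with $\sum t_i\xi_i=0$.
Mapping the $i$-th ray isometrically onto $\R_{\geq0}\xi_i$ gives a realization with mean zero.
\end{proof}

\subsection{Metric graphs}

Let $k\geq3$ be an integer.
By a {\em $k$-graph} we mean a finite connected metric graph $\Gamma$ whose edges have length $\pi/k$ and whose cycles have length at least $2\pi$.
An open ball of radius $\pi$ in $\Gamma$ contains no cycle.
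The {\em star} of a vertex is the open ball of radius $\pi/k$ about it.
We write $H^1(\Gamma)$ for the space of continuous functions with square integrable derivative, and $\lambda_1(\Gamma)$ for the smallest positive eigenvalue of the form $\int f'^2$ relative to $\int f^2$.

\begin{Lemma}[cf.\ \cite{vonBelow}]\label{below}
Let $\cos\beta$, $0<\beta\leq\pi$, be the second largest eigenvalue of the simple random walk on the vertices of $\Gamma$.
Then $\lambda_1(\Gamma)\geq(k\beta/\pi)^2$.
\end{Lemma}

\begin{proof}
Let $f$ be an eigenfunction with eigenvalue $(kt/\pi)^2$, where $0<t<\pi$.On each edge, $f$ is the sinusoid determined by its values at the ends.
The outward derivatives at a vertex $v$ sum to zero, and this says that the mean of $f$ over the neighbours of $v$ is $f(v)\cos t$.
Thus $\cos t$ is an eigenvalue of the walk, and $t\geq\beta$.
\end{proof}

\section{Problems}

\subsection{Inflation into a sphere}

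Let $\Gamma$ be a $k$-graph.
We call a measure $m$ on $\Gamma$ {\em centered} if $\int\cos\angle(x,y)\,dm(y)\leq0$ for all $x\in\Gamma$.

\begin{Problem}\label{primal}
Among the short maps $\varphi\colon\Gamma\to l^2$ such that $\|\varphi\|$ is constant and $\int\varphi\,dm=0$, maximize the variance $\|\varphi\|^2$.
\end{Problem}

\begin{Lemma}\label{cone}
Let $\omega\geq1$.
Suppose that for every centered $m$, Problem \ref{primal} has an admissible map with $\|\varphi\|=1/\omega$.
Then $\delta_o(\Gamma)\leq1-\omega^{-2}$.
\end{Lemma}

\begin{proof}
Let $\mu$ be a measure on $C(\Gamma)$ with barycenter $o$.
Project $|y|\,d\mu(y)$ radially to $\Gamma$ and normalize it.
The resulting measure $m$ is centered by \eqref{centered}.
Take $\varphi$ as in the hypothesis.
The map $(\sqrt{1-\omega^{-2}},\varphi)$ sends $\Gamma$ into the unit sphere of $\R\oplus l^2$ without increasing lengths of paths, so it does not increase angles.
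Its homogeneous extension to $C(\Gamma)$ is therefore a realization of $\mu$.
The squared norm of the mean of this extension is $(1-\omega^{-2})(\int|y|\,d\mu)^2$, which is at most $(1-\omega^{-2})\int|y|^2d\mu$.
\end{proof}

\subsection{Dual problem}

Problem \ref{primal} has two pointwise constraints.
As in \cite{Nayatani}, the multiplier for shortness is a metric on the cotangent bundle, which here is a function $w$ on $\Gamma$.
The multiplier for the constancy of $\|\varphi\|$ is a signed measure $\nu$.

\begin{Definition}
A {\em stress} for $m$ is a pair $(w,\nu)$, consisting of a positive step function and a finitely supported signed measure on $\Gamma$, such that
$$
Q(f):=\int w f'^2-\int f^2\,d\nu\geq0
$$
for all $f\in H^1(\Gamma)$ with $\int f\,dm=0$.
We put $W=\int w$.
\end{Definition}

If $\nu=\lambda m$, the condition says that the first eigenvalue of the Laplacian defined by $w$ and $m$ is at least $\lambda$.

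\begin{Problem}\label{dual}
Among the stresses for $m$, maximize $\nu(\Gamma)/W$.
\end{Problem}

\begin{Proposition}\label{duality}
Let $\omega>0$.
Exactly one of the following holds.
\begin{enumerate}
\item[(i)] Problem \ref{primal} has an admissible map with $\|\varphi\|=1/\omega$.
\item[(ii)] There is a stress for $m$ with $\nu(\Gamma)>\omega^2W$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Given (i) and a stress, summing $Q$ over the coordinates of $\varphi$ yields $0\leq W-\omega^{-2}\nu(\Gamma)$.
So (i) and (ii) are incompatible.

Suppose that (i) fails.
Consider subdivisions of $\Gamma$ whose vertex set $Z$ contains $\operatorname{supp}m$, and let $\ell_{xy}$ be the length of an edge $xy$ of the subdivision.
We claim that for some subdivision there is no map $\psi$ from $Z$ to the unit sphere of $l^2$ with $\int\psi\,dm=0$ and $\|\psi(x)-\psi(y)\|\leq\omega\ell_{xy}$ on all edges.
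Otherwise, extend such maps linearly along the edges and let the mesh tend to zero.
The Gram kernels $\langle\psi(x),\psi(y)\rangle$ are uniformly Lipschitz, so a subsequence converges uniformly.
The limit is the Gram kernel of an $\omega$-Lipschitz map into the unit sphere with mean zero.
Dividing this map by $\omega$ gives (i).

Fix such a subdivision, and consider the vectors
$$
\bigl((K_{xx})_{x\in Z},\ (K_{xx}+K_{yy}-2K_{xy}+s_{xy})_{xy}\bigr),
$$
where $K$ is a positive semidefinite matrix on $Z$ with $Km=0$, and $s_{xy}\geq0$.
They form a convex cone, which is closed because the diagonal of $K$ bounds $K$.
This cone does not contain $((1)_x,(\omega^2\ell_{xy}^2)_{xy})$.
Separating, and taking $K=f\otimes f$, we obtain numbers $\nu_x$ and $\gamma_{xy}\geq0$ such that $\sum\nu_x>\omega^2\sum\gamma_{xy}\ell_{xy}^2$ and
$$
\sum\gamma_{xy}(f(x)-f(y))^2\geq\sum\nu_xf(x)^2\quad\text{whenever }\int f\,dm=0.
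$$
Let $\nu=\sum\nu_x\delta_x$, and let $w=\gamma_{xy}\ell_{xy}+\epsilon$ on the edge $xy$.
Since $\ell_{xy}\int_{xy}f'^2\geq(f(x)-f(y))^2$, the pair $(w,\nu)$ is a stress.
It satisfies (ii) if $\epsilon>0$ is small.
\end{proof}

The form $Q$ of a stress is nonnegative on a hyperplane, so its index is at most one.
If $fg\equiv0$, then $f$ and $g$ are $Q$-orthogonal. Hence
\begin{equation}\label{disjoint}
fg\equiv0\quad\Longrightarrow\quad Q(f)\geq0\ \text{ or }\ Q(g)\geq0.
\end{equation}

\section{Examples}

We now bound $\delta_o$ from below.
In view of \eqref{delta-var}, a spectral gap does this by limiting the variance of short maps.
The same principle underlies \eqref{old} and the examples of \cite{Kondo}.

\subsection{Generalized polygons}\label{polygons}

Let $\Gamma$ be a generalized $k$-gon of order $q$, where $k\in\{3,4,6\}$.
This is a $(q+1)$-regular bipartite $k$-graph of diameter $\pi$.
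The second largest eigenvalue of its simple random walk is
\begin{equation}\label{beta}
\cos\beta=\frac{2\sqrt q\cos(\pi/k)}{q+1};
\end{equation}
see \cite[\S6.5]{BCN}.
The lower bound in \eqref{old} comes from the uniform measure on the vertices.
We spread the mass along the edges instead.

Divide every edge into equal segments of length $h$.
Give all segments the same mass, and split the mass of each segment equally between its ends.
Call the resulting probability measure $m_h$.

We check that $m_h$ is centered.
Any edge and any point $y$ lie on a common isometrically embedded circle of length $2\pi$.
So on an edge, $x\mapsto\cos\angle(x,y)$ is a combination of its two end values, with nonnegative coefficients independent of $y$.
It therefore suffices to consider a vertex $x$.
Let $N_i$ be the number of segments on which the distance from $x$ runs from $ih$ to $(i+1)h$, where $0\leq i<\pi/h$.
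The sequence $N_i$ is nondecreasing, while the sequence $\cos ih+\cos(i+1)h$ is decreasing with sum zero.
By Chebyshev's sum inequality, $\int\cos\angle(x,y)\,dm_h(y)\leq0$.

Regard $m_h$ as a measure on the unit sphere of $C(\Gamma)$, and let $\varphi$ be a realization of it.
Extending $\varphi$ linearly along the segments gives a short map on $\Gamma$ with norm at least $1-h$.
Its mean with respect to normalized length equals $\int\varphi\,dm_h$.
The Poincar\'e inequality gives
$$
(1-h)^2-\Bigl\|\int\varphi\,dm_h\Bigr\|^2\leq\frac1{\lambda_1(\Gamma)}.
$$
Letting $h\to0$ and using Lemma \ref{below}, we arrive at the following.

\begin{Proposition}\label{lower}
A generalized $k$-gon $\Gamma$ of order $q$ satisfies
$$
\delta_o(\Gamma)\geq1-\Bigl(\frac{\pi}{k\beta}\Bigr)^2,
$$
where $\beta$ is given by \eqref{beta}.
\end{Proposition}

\begin{Remark}
For $k=3$, the graph $\Gamma$ is the incidence graph of a projective plane.
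Send each point and each line to its indicator function on the set of points, subtract the mean, and normalize.
Incident vertices go to unit vectors at angle $\beta$.
Joining them by arcs of great circles and scaling by $\pi/3\beta$, we get an isometric immersion of $\Gamma$ by first eigenfunctions.
This is the inflated map for the length measure, as in \cite{Nayatani}.

With $q=p$, the lower bound in \eqref{old} equals $1-\sin^2(\pi/6)/\sin^2(\beta/2)$.
Since $\beta>\pi/3$ and $(\sin t)/t$ is decreasing, it is strictly smaller than $1-(\pi/3\beta)^2$.
The latter number exceeds $1/2$ exactly when $q\geq123$.
\end{Remark}

\subsection{Flags over a finite field}

Let $\Sigma_n(q)$ be the spherical building of flags in $V=\F_q^n$.
A point $x$ of its cone is described by a basis $e_1,\dots,e_n$ and real weights $x_1,\dots,x_n$ with sum zero.
Two descriptions give the same point when they define the same filtration $V_x^t=\operatorname{span}\{e_i\mid x_i\geq t\}$, $t\in\R$.
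Any two points can be described in a common basis, and their distance is then the Euclidean distance between the weight vectors.
Comparing weights in such a basis, we see that
\begin{equation}\label{shift}
V_x^t\subset V_y^{t-\epsilon}\ \text{ and }\ V_y^t\subset V_x^{t-\epsilon}\ \text{ for all }t
\quad\Longrightarrow\quad d(x,y)\leq\epsilon\sqrt n .
\end{equation}

We use the generating sets of Kassabov \cite{Kassabov}, through the following theorem of Ershov--Jaikin-Zapirain \cite{EJ}: for a finitely generated associative ring $R$ with unit, the group $\mathrm{EL}_3(R)$ generated by the elementary matrices $e_{ij}(a)$ has property (T).
Take the free ring $R=\Z\langle t_1,t_2\rangle$ and the generating set
$$
S=\{e_{ij}(a)\mid i\neq j,\ a\in\{1,t_1,t_2\}\}.
$$
Then there is an absolute constant $\kappa>0$ such that $\max_{s\in S}\|s\xi-\xi\|\geq\kappa\|\xi\|$ for every vector $\xi$ in every orthogonal representation without nonzero invariant vectors.

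Let $N\geq3$.
Send $t_1$ to the cyclic shift matrix of size $N$, and $t_2$ to $\operatorname{diag}(\zeta,0,\dots,0)$, where $\zeta$ generates $\F_q^\times$.
These two matrices generate the ring $M_N(\F_q)$.
Thus $\mathrm{EL}_3(R)$ maps onto $G=\mathrm{EL}_3(M_N(\F_q))=\mathrm{SL}_{3N}(\F_q)$.

Index the standard basis of $\F_q^{3N}$ by the pairs $(i,j)\in\{1,2,3\}\times\Z/N\Z$, and give the vector $(i,j)$ the weight $\cos(2\pi j/N)$.
This defines a point $x$ of the cone with $|x|^2=3N/2$.
For $s\in S$, each of $s$ and $s^{-1}$ sends a basis vector with second index $j$ to a combination of basis vectors with second index $j$ or $j+1$.
Hence \eqref{shift} applies to $x$ and $sx$ with $\epsilon=2\pi/N$, and
$$
d(x,sx)^2\leq\frac{8\pi^2}{N^2}\,|x|^2 .
$$

Let $\mu$ be the uniform measure on the orbit $Gx$.
Its barycenter is fixed by $G$, and $G$ preserves no proper nonzero subspace, so the barycenter is $o$.
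Let $\varphi$ be a realization of $\mu$.
Apply property (T) to the function $g\mapsto\varphi(gx)-\int\varphi\,d\mu$ in the right regular representation on $l^2$-valued functions of mean zero.
We obtain
$$
\kappa^2\var(\varphi)\leq\max_{s\in S}\frac1{|G|}\sum_{g\in G}\|\varphi(gsx)-\varphi(gx)\|^2\leq\max_{s\in S}d(sx,x)^2 .
$$
Together with \eqref{delta-var}, this proves

\begin{Proposition}\label{flags}
For all $N\geq3$ and all prime powers $q$,
$$
1-\delta_o(\Sigma_{3N}(q))\leq\frac{8\pi^2}{\kappa^2N^2}.
$$
\end{Proposition}

\section{Two-dimensional buildings}

In this section we bound $\delta$ from above by excluding alternative (ii) of Proposition \ref{duality}.
In the next three lemmas, $\Gamma$ is a $k$-graph, $m$ is centered, and $(w,\nu)$ is a stress for $m$.
We first show that on a tree, a single point removes the negative direction of $Q$.

\begin{Lemma}\label{helly}
Let $U\subset\Gamma$ be a connected open set containing no cycle.
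Then there is a point $x$ such that $Q(f)\geq0$ for every $f$ vanishing at $x$ and outside $U$.
\end{Lemma}

\begin{proof}
Call a compact connected subset of $U$ {\em negative} if it contains the support of a function on which $Q$ is negative.
By \eqref{disjoint}, any two negative sets meet.
By the Helly property of subtrees of a tree and by compactness, some point $x\in U$ belongs to all negative sets.

Suppose that $f$ vanishes at $x$ and outside $U$, and that $Q(f)<0$.
Replacing $f$ by $\operatorname{sgn}(f)(|f|-\epsilon)_+$ with $\epsilon$ small, we may assume that its support is a compact subset of $U\setminus\{x\}$.
Then $f$ is a finite $Q$-orthogonal sum of its restrictions to components of $U\setminus\{x\}$, and $Q$ is negative on one of them.
This produces a negative set that misses $x$, a contradiction.
\end{proof}

The next lemma is the only place where we use that $m$ is centered.

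\begin{Lemma}\label{test}
Let $\alpha\colon\Gamma\to[0,\pi/2]$ be a Lipschitz function equal to $\pi/2$ outside an open ball of radius $\pi$.
Then there is $g\in H^1(\Gamma)$, with $|g|\leq1$ and $g=0$ on $\{\alpha=0\}$, such that
$$
Q(g)\leq\int w\,(1+\alpha'^2)-\nu(\Gamma).
$$
\end{Lemma}

\begin{proof}
Apply Lemma \ref{helly} to the ball, and let $x$ be the point obtained.
The integral $\int\cos(\tau\angle(x,y))\,dm(y)$ equals $1$ for $\tau=0$ and is nonpositive for $\tau=1$.
Choose $\tau\in[0,1]$ for which it vanishes, and put
$$
\theta=\tau\angle(x,\cdot),\qquad\psi=(\cos\theta,\ \cos\alpha\sin\theta,\ \sin\alpha\sin\theta).
$$
Then $\|\psi\|=1$ and $\|\psi'\|^2=\theta'^2+\alpha'^2\sin^2\theta\leq1+\alpha'^2$. Hence
$$
Q(\psi_1)+Q(\psi_2)+Q(\psi_3)\leq\int w\,(1+\alpha'^2)-\nu(\Gamma).
$$
We have $Q(\psi_1)\geq0$ because $\int\psi_1\,dm=0$.
We have $Q(\psi_2)\geq0$ because $\psi_2$ vanishes at $x$ and outside the ball.
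So $g=\psi_3$ has the required properties.
\end{proof}

\begin{Lemma}\label{star}
If $\nu(\Gamma)>\frac{25}{16}W$, then $Q(f)\geq0$ for every $f$ that vanishes outside the star of a vertex.
\end{Lemma}

\begin{proof}
For a vertex $v$, apply Lemma \ref{test} to
$$
\alpha=\min\Bigl\{\frac\pi2,\ \frac34\Bigl(d(v,\cdot)-\frac\pi3\Bigr)_+\Bigr\}.
$$
The resulting function $g$ vanishes on the star of $v$, and $Q(g)\leq\frac{25}{16}W-\nu(\Gamma)<0$.
The assertion follows from \eqref{disjoint}.
\end{proof}

\begin{Theorem}\label{thm-sup}
Every $k$-graph satisfies $\delta_o(\Gamma)\leq1-4/k^2$.
The suprema of $\delta$ over the Euclidean buildings of type $\tilde A_2$, $\tilde C_2$ and $\tilde G_2$ are $5/9$, $3/4$ and $8/9$, respectively.
\end{Theorem}

\begin{proof}
Let $\omega=k/2$, and suppose that a centered measure has a stress with $\nu(\Gamma)>\omega^2W$.
For a vertex $v$, let $f_v=\cos(\omega\,d(v,\cdot))$ on the star of $v$ and $f_v=0$ elsewhere.
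On an edge with arclength parameter $t$, the two functions that do not vanish are $\cos\omega t$ and $\sin\omega t$.
Since $\omega^2\geq9/4$, Lemma \ref{star} gives
$$
0\leq\sum_vQ(f_v)=\omega^2W-\nu(\Gamma)<0,
$$
which is absurd.
The first assertion now follows from Proposition \ref{duality} and Lemma \ref{cone}.

Take $k=3,4,6$ for the three types.
The link of a vertex is a generalized $j$-gon with $j$ dividing $k$, and it becomes a $k$-graph after subdivision.
Thus $\delta\leq1-4/k^2$ by Lemma \ref{local}.
The Bruhat--Tits buildings of the split groups $\mathrm{SL}_3$, $\mathrm{Sp}_4$ and $G_2$ over $\Q_p$ each have a vertex whose link is a generalized $k$-gon of order $p$.
As $p\to\infty$ we have $\beta\to\pi/2$ in \eqref{beta}, so Proposition \ref{lower} shows that the bounds are optimal.
\end{proof}

For the rest of the section, $\Gamma$ is the incidence graph of a projective plane of order $q$.
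We denote points by $p$ and lines by $L$, and we put
$$
n=q^2+q+1,\qquad\sigma=\cos\beta=\frac{\sqrt q}{q+1}.
$$
To obtain the exact value, we need a fact about weighted incidence matrices.
It says that a singular value gap larger than that of the plane itself is always caused by a single flag.

\begin{Lemma}\label{matrix}
Let $q\geq100$.
Let $B=(B_{pL})$ be a nonnegative matrix with $B_{pL}=0$ whenever $p\notin L$.
Suppose that its largest singular value $s$ exceeds $1/\sigma$ and that the others are at most $1$.
Then there is a flag $p_0\in L_0$ such that deleting the row $p_0$ and the column $L_0$ leaves a matrix of operator norm at most $5$.
\end{Lemma}

\begin{proof}
Write $B=s\,\xi\eta^T+B'$, where $\xi,\eta$ are nonnegative unit singular vectors and $\|B'\|\leq1$.
Put $\epsilon=s^{-2}<\sigma^2$, $\rho(p)=\xi_p^2$ and $\rho(L)=\eta_L^2$.
Thus $\rho$ is a probability on the points and also on the lines.

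\smallskip\noindent
{\em Claim 1.}\quad Some point or line has $\rho>9\epsilon$.

\smallskip
Suppose not, and let $x_p=\sum_{L\ni p}\rho(L)$.
We have $BB^T\leq I+(s^2-1)\xi\xi^T$, so the Cauchy--Schwarz inequality gives
$$
s^2\rho(p)=(B\eta)_p^2\leq(BB^T)_{pp}\,x_p\leq\bigl(1+(s^2-1)\rho(p)\bigr)x_p .
$$
Put $H(t)=\sigma^2+(1-\sigma^2)t$ and $\Phi(t)=t^2/H(t)$.
Since $\epsilon<\sigma^2$ and $\rho(p)<1$, it follows that $\rho(p)x_p\geq\Phi(\rho(p))$, with strict inequality when $\rho(p)>0$.
At $t_0=1/n$ we have $H(t_0)=1/(q+1)$.
For $0\leq t\leq9\sigma^2$ we have $H(t)\leq10\sigma^2$, and hence
$$
\Phi(t)-\Phi(t_0)-\Phi'(t_0)(t-t_0)=\frac{\sigma^4(t-t_0)^2}{H(t_0)^2H(t)}\geq\frac q{10}(t-t_0)^2\geq\sqrt q\,(t-t_0)^2 .
$$
Let $J=\sum_{p\in L}\rho(p)\rho(L)$ be the sum over all flags.
Let $a^2=\sum_p(\rho(p)-t_0)^2$ and $b^2=\sum_L(\rho(L)-t_0)^2$, with $a,b\geq0$.
Summing over the points, and then arguing in the same way with the lines, we obtain
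$$
J>\frac{q+1}n+\sqrt q\,\max\{a^2,b^2\}.
$$
On the other hand, the incidence matrix has singular value $q+1$ on the constants and $\sqrt q$ on their orthogonal complement.
Therefore $J\leq(q+1)/n+\sqrt q\,ab$, a contradiction.

\smallskip
Two observations follow from $\|B'\|\leq1$.
First, the rows indexed by a set $P$ of points form a matrix of norm at most $1+\sqrt{\rho(P)/\epsilon}$, and likewise for columns.
Second, if no point of $P$ lies on a line of a set $\mathcal L$, then the corresponding block of $B$ vanishes, and so
\begin{equation}\label{block}
\rho(P)\rho(\mathcal L)\leq\epsilon .
\end{equation}

\smallskip\noindent
{\em Claim 2.}\quad If $\rho(p)>9\epsilon$, then either deleting the row $p$ leaves a matrix of norm at most $5$, or some line through $p$ has $\rho\geq1/2$.

\smallskip
By \eqref{block}, the lines through $p$ have total mass more than $8/9$.
If each has mass less than $1/2$, we can divide them into two sets, each of mass at least $1/6$.
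Any other point lies on exactly one line through $p$, so it avoids all lines of one of the two sets.
By \eqref{block}, the points other than $p$ have total mass at most $12\epsilon$.
Since $1+\sqrt{12}<5$, the claim follows.

\smallskip
Claim 2 also holds with points and lines interchanged.
Start from Claim 1 and apply Claim 2 twice, noting that $1/2>9\epsilon$.
If the first alternative occurs at either step, the lemma is proved.
Otherwise we find a flag $p_0\in L_0$ with $\rho(p_0),\rho(L_0)\geq1/2$.
By \eqref{block}, the points off $L_0$ have mass at most $2\epsilon$, and so do the lines missing $p_0$.
After the row $p_0$ and the column $L_0$ are deleted, every nonzero entry lies in the row of such a point or in the column of such a line.
The remaining matrix thus has norm at most $2(1+\sqrt2)<5$.
\end{proof}

\begin{Theorem}\label{thm-exact}
Let $X$ be a Euclidean building of type $\tilde A_2$ and order $q$. Then
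$$
\delta(X)\geq1-\left(\frac{\pi}{3\arccos\frac{\sqrt q}{q+1}}\right)^2,
$$
and equality holds if $q\geq4096$.
\end{Theorem}

\begin{proof}
The inequality follows from Lemma \ref{local} and Proposition \ref{lower}.
Let $q\geq4096$ and $\omega=3\beta/\pi$. Then
$$
\sigma<1/64,\qquad\omega^2>2.2 .
$$
By Lemmas \ref{local} and \ref{cone} and Proposition \ref{duality}, it suffices to show that no centered measure on a vertex link $\Gamma$ has a stress with $\nu(\Gamma)>\omega^2W$.
Suppose that one does.
Lemma \ref{star} applies to it.
After multiplying $w$ by a constant slightly larger than $1$, we may assume that $Q$ is coercive on the functions vanishing outside any given star.

We first eliminate the interiors of the edges.
For an edge $e$, let $W_e=\int_ew$, and let $Q_e$ be the part of $Q$ coming from the interior of $e$.
The minimum of $Q_e$ over the functions with prescribed end values exists and is a quadratic form in those values.
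Write its mixed coefficient as $-2c_e$.
Since $Q_e(|f|)=Q_e(f)$, we have $c_e\geq0$.
The minimum of $Q$ over the functions with vertex values $F$ is therefore
$$
\bar Q(F)=\sum_vD_vF(v)^2-2\sum_{e=pL}c_eF(p)F(L)
$$
for certain numbers $D_v$.
These are positive by the coercivity on stars.
The minimizer depends linearly on $F$, so $\bar Q$ has index at most one.
Put $c=\sum c_e$ and $D=\sum D_v$.

Choose a real number $t_e$ for each edge.
Map $e$ at constant speed onto an arc of angle $t_e$ in the unit circle, and compare $Q_e$ with its minimum on each of the two coordinates.
Summing over the edges and subtracting the masses of $\nu$ at the vertices, we get
$$
D-2\sum_ec_e\cos t_e\leq\sum_e(3t_e/\pi)^2W_e-\nu(\Gamma).
$$
No compatibility between different edges is needed here, since all end values are unit vectors.
Consequently,
\begin{equation}\label{angles}
D-2\sum_ec_e\cos t_e<\sum_e\bigl((3t_e/\pi)^2-\omega^2\bigr)W_e .
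\end{equation}
The choices $t_e\equiv\beta$ and $t_e\equiv\pi$ give
\begin{equation}\label{two}
D<2\sigma c,\qquad c<3.4\,W .
\end{equation}

Define $B_{pL}=c_{pL}/\sqrt{D_pD_L}$ on the flags, and $B_{pL}=0$ otherwise.
Since $\bar Q$ has index at most one, at most one singular value of $B$ exceeds $1$.
The largest singular value $s$ satisfies $c\leq sD/2<s\sigma c$, so $s>1/\sigma$.
Let $p_0\in L_0$ be the flag given by Lemma \ref{matrix}.
Let $\Gamma_0$ be the union of the closed edges containing the vertex $p_0$ or the vertex $L_0$.
Let $c_1$ and $W_1$ be the sums of $c_e$ and $W_e$ over the edges not contained in $\Gamma_0$.
By Lemma \ref{matrix} and \eqref{two},
\begin{equation}\label{c1}
c_1\leq5D/2<5\sigma c<17\sigma W .
\end{equation}
Now use \eqref{angles} with $t_e=\beta$ on the edges of $\Gamma_0$ and $t_e=0$ on the others.
This gives $\omega^2W_1<2\sigma c+2c_1<40.8\,\sigma W$, whence
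\begin{equation}\label{W1}
W_1<19\sigma W .
\end{equation}

Thus the stress is concentrated on $\Gamma_0$.
This set is the closed ball of radius $\pi/2$ about the midpoint $z$ of the edge $p_0L_0$.
Apply Lemma \ref{test} to
$$
\alpha=\min\Bigl\{\frac\pi2,\ \frac32\Bigl(d(z,\cdot)-\frac\pi2\Bigr)_+\Bigr\}.
$$
We obtain a function $g$ that vanishes on $\Gamma_0$ and satisfies $|g|\leq1$.
By \eqref{W1},
$$
Q(g)\leq W+\frac94W_1-\nu(\Gamma)<(-1.2+42.75\,\sigma)W .
$$
On the other hand, $Q(g)$ is at least the value of $\bar Q$ on the vertex values of $g$.
So \eqref{c1} gives
$$
Q(g)\geq-2c_1>-34\sigma W .
$$
The last two inequalities force $76.75\,\sigma>1.2$, which contradicts $\sigma<1/64$.
\end{proof}

\section{Buildings of arbitrary dimension}

It remains to match Proposition \ref{flags} with a construction of realizations.
The map used below assigns orthogonal vectors to the vertices, and is a variant of the embeddings considered in \cite{IKN2}.

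\begin{Proposition}\label{coxeter}
Let $\Sigma$ be a spherical building, and let $h$ be the largest Coxeter number of the irreducible factors of its Weyl group.
Then $1-\delta_o(\Sigma)\geq1/(2h^2)$.
\end{Proposition}

\begin{proof}
Each closed chamber of $C(\Sigma)$ is identified with the model Weyl chamber by the type map $x\mapsto\hat x$.
Let $n_1,\dots,n_j$ be the inward unit normals of the walls of the model chamber, and let $T=\sum n_i\otimes n_i$.
The operator $T$ has the same eigenvalues as the Gram matrix of the $n_i$.
These lie in $[\epsilon,2]$, where $\epsilon=1-\cos(\pi/h)\geq2/h^2$; see \cite[\S1.4]{GHJ}.

For a vertex $v$ of $\Sigma$ of type $i$, put $a_v(x)=\langle n_i,\hat x\rangle$ if $x$ lies in a closed chamber containing $v$, and $a_v(x)=0$ otherwise.
Let $A(x)=(a_v(x))_v\in l^2$.
If $x$ and $y$ lie in a common closed chamber, then
$$
\|A(x)-A(y)\|^2=\langle T(\hat x-\hat y),\hat x-\hat y\rangle .
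$$
Hence the map
$$
\varphi(x)=\Bigl(\tfrac1{\sqrt2}A(x),\ (I-\tfrac12T)^{1/2}\hat x\Bigr)
$$
is isometric on each closed chamber and sends $o$ to $0$.
A geodesic passes through finitely many chambers, so $\varphi$ is short.
It is thus a realization of every measure $\mu$ with barycenter $o$.

Given any $x$ and $y$, let $z$ be the point of the common face of their carriers with $a_v(z)=\min\{a_v(x),a_v(y)\}$ for all $v$.
It shares a closed chamber with $x$ and one with $y$.
The vectors $A(x)-A(z)$ and $A(y)-A(z)$ have disjoint supports. Therefore
$$
\|A(x)-A(y)\|^2\geq\epsilon\bigl(d(x,z)^2+d(y,z)^2\bigr)\geq\frac\epsilon2\,d(x,y)^2 .
$$
By \eqref{centered}, $\iint d(x,y)^2\,d\mu\,d\mu\geq2\int|y|^2d\mu$. It follows that
$$
\var(\varphi)\geq\frac14\iint\|A(x)-A(y)\|^2\,d\mu\,d\mu\geq\frac\epsilon4\int|y|^2d\mu ,
$$
and \eqref{delta-var} completes the proof.
\end{proof}

\begin{Theorem}\label{thm-rank}
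There is an absolute constant $C$ such that every Euclidean building $X$ of dimension $r$ satisfies
$$
\frac1{32r^2}\leq1-\delta(X)\leq\frac C{r^2}.
$$
\end{Theorem}

\begin{proof}
An irreducible crystallographic finite Coxeter group of rank at most $r$ has Coxeter number at most $4r$.
The first inequality therefore follows from Lemma \ref{local} and Proposition \ref{coxeter}.

For the second, we may assume that $r\geq9$.
Then $X$ has type $\tilde A_r$, $\tilde B_r$, $\tilde C_r$ or $\tilde D_r$, and its diagram contains $A_{r-1}$.
Put $N=\lfloor r/3\rfloor$, so that $N\geq3$ and $N\geq r/4$.
Some simplex of $X$ has a link of type $A_{3N-1}$.
A finite thick building of this type is the flag complex of a Desarguesian projective space \cite{Tits}, so the link is $\Sigma_{3N}(q)$ for some $q$.
By Lemma \ref{local} and Proposition \ref{flags},
$$
1-\delta(X)\leq\frac{128\pi^2}{\kappa^2r^2}. \qedhere
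$$
\end{proof}

\begin{Remark}
The Cayley graphs used for Proposition \ref{flags} form a family of expanders.
After scaling, their orbit maps take values in $X$ and have Rayleigh quotient $O(r^{-2})$.
So the loss of a factor of order $r^{-2}$ in \eqref{wang} really occurs, in every building of dimension $r$.
In particular, no single constant $c<1$ in the theorem of \cite{IKN2} covers the buildings of $\mathrm{PGL}(n,\Q_p)$ for all $n$, even with $p$ fixed.
As we recall, Kassabov's expanders were used in a similar spirit by Eskenazis, to obstruct Euclidean embeddings of the rank metric on matrices.
\end{Remark}

\end{document}
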